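# A short proof that squarefree numbers can have 40% of their binary digits prescribed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dietmann, Elsholtz and Shparlinski proved that the odd integers below $2^n$ with fewer than $(2/5-\varepsilon)n$ prescribed binary digits contain the expected proportion of squarefree numbers. We give a short, self-contained proof using only elementary counting. A brief supplement improves $2/5$ to $5/12$.

## 1. Introduction

Prescribe the binary digits at $k$ of the positions $0,1,\dots,n-1$, including the digit $1$ at position $0$. Call the other $n-k$ positions *free*. Let $\mathcal N$ be the resulting set of $2^{n-k}$ odd integers in $(0,2^n)$.

**Theorem 1** (Dietmann, Elsholtz and Shparlinski [2, Theorem 3.1]). *Fix $\varepsilon>0$. If $k<(2/5-\varepsilon)n$, then the number of squarefree elements of $\mathcal N$ is*
$$\left(\frac{8}{\pi^2}+o(1)\right)2^{n-k}$$
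*as $n\to\infty$, uniformly in $k$ and in the prescribed positions and digits.*

To my knowledge, $2/5$ is the best constant in the literature for arbitrary positions, and the proof in [2] is the only one available. For primes, Bourgain [1] allows a small positive proportion of prescribed digits. Squarefree numbers in other digitally defined sets are treated in [3] and [4].

The proof in [2] splits a Möbius sum into five ranges. It uses an exponential sum estimate from [1], a sliding-window bound whose exponent solves a quadratic equation, a monotonicity lemma for that exponent, and a second window bound. Its hardest part, [2, Lemma 2.7], combines Minkowski's second theorem and the divisor bound with a case analysis on the location of the free digits and on both successive minima of a lattice.

**What is new.** Section 2 proves Theorem 1 without any of these results, by means of three simplifications.

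1. One pigeonhole argument handles all primes outside $(2^{3n/10},2^{2n/5+1})$, including the largest ones.
2. For the remaining primes, we multiply three bounds for the same quantity. Each free position occurs in exactly two of them, so the location of the free digits cancels and no case analysis is needed.
3. Two of these three bounds are immediate. The third follows by choosing a closest pair of solutions of a congruence. Since we sum over primes only, no divisor bound is needed.

The same method also gives a stronger result, which I have not found in the literature. It is proved in Section 3 and is not needed for Theorem 1.

**Theorem 2.** *Theorem 1 holds with $5/12$ in place of $2/5$.*

**Credit.** Lemma 3 below is a standard observation, also used in [2]. The division of the digits into three blocks comes from [2], as does the observation that the congruence (2) has a short solution for only a few moduli. Handling small primes with a fixed modulus follows Filaseta and Konyagin [3]. Everything we use from these sources is proved here.

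## 2. Proof of Theorem 1

Let $s$ be a uniformly random element of $\mathcal N$, so that its free digits are independent fair bits. For a set $I$ of positions, let $f(I)$ be the number of free positions in $I$. Positions $\ge n$ carry the digit $0$ and are not free.

For an integer $\ell\ge1$ put $P=2^\ell$. Write $p\sim P$ if $p$ is a prime with $P<p<2P$. There are at most $P$ such primes, all odd. Define
$$E_\ell=\sum_{p\sim P}\Pr(p^2\mid s).$$
We shall prove that
$$E_\ell\ll 2^{-\varepsilon\ell}\qquad\text{for all }\ell\ge1. \tag{1}$$
Implied constants depend at most on $\varepsilon$.

### 2.1. The bound (1) implies the theorem

Fix $L\ge2$ and let $M=\prod_{2<p<2^L}p^2$. Since $M$ is odd, for $a\not\equiv0\pmod M$ we have
$$\left|\mathbb E\, e^{2\pi i as/M}\right|=\prod_{j\text{ free}}\left|\cos\frac{\pi 2^ja}{M}\right|\le\left(\cos\frac\pi M\right)^{n-k}\longrightarrow0 .$$
Thus the distribution of $s\bmod M$ tends to the uniform distribution, uniformly in $\mathcal N$. Recall that $s$ is odd. The Chinese remainder theorem, together with (1) summed over $\ell\ge L$, gives
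$$\Pr(s\text{ is squarefree})=\prod_{2<p<2^L}\left(1-\frac1{p^2}\right)+o(1)+O(2^{-\varepsilon L}).$$
Let $n\to\infty$ and then $L\to\infty$. The product tends to $8/\pi^2$, as required.

### 2.2. Two counting lemmas

We bound $E_\ell$ by conditioning. If each choice of the digits outside $I$ allows at most $B$ pairs $(p,s)$ with $p\sim P$ and $p^2\mid s$, then $E_\ell\le B\,2^{-f(I)}$.

**Lemma 3.** *If $I$ consists of $2\ell$ consecutive positions, then $E_\ell\le P\,2^{-f(I)}$.*

*Proof.* Two distinct numbers whose digits agree outside $I=[j,j+2\ell)$ differ by $2^jd$ with $0<|d|<P^2$. So for each $p\sim P$, at most one of them is divisible by $p^2$. ∎

**Lemma 4.** *Let $h$ be an integer with $\ell/2\le h\le3\ell/2$, and suppose that $2h\le n\le6\ell$. Put $H=2^h$, $I=[0,h)$ and $J=[n-h,n)$. Then*
$$E_\ell\ll H\sqrt P\;2^{-f(I)-f(J)}.$$

*Proof.* Fix the digits outside $I\cup J$. Then $s=x+b+Ry$, where $b$ is fixed, $R=2^{n-h}\ge H$ and $0\le x,y<H$. Let $Z_p$ be the set of all integer points $(x,y)\in[0,H)^2$ with $p^2\mid x+b+Ry$. It suffices to show that $\sum_{p\sim P}|Z_p|\ll H\sqrt P$.

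The primes with $|Z_p|\le1$ contribute at most $P$. For each other prime, choose two distinct points of $Z_p$ that are closest in the maximum norm. Let $(u,v)$ be their difference and $\lambda_p<H$ their distance. Then
$$u+Rv\equiv0\pmod{p^2}. \tag{2}$$
Hence every $(x,y)\in Z_p$ satisfies
$$vx-uy+vb=v(x+b+Ry)-y(u+Rv)\equiv0\pmod{p^2}.$$
On $[0,H)^2$ the form $vx-uy$ varies by at most $2\lambda_pH$, so it takes at most $1+2\lambda_pH/P^2$ values on $Z_p$. Each value defines a line. The points of $Z_p$ are at least $\lambda_p$ apart, so each line contains at most $1+H/\lambda_p\le2H/\lambda_p$ of them. Therefore
$$|Z_p|\le\frac{2H}{\lambda_p}+\frac{4H^2}{P^2}.$$

Since $(u,v)\ne(0,0)$ and $|u|,|v|<H\le R$, we have $0<|u+Rv|<2^n\le P^6$. By (2), each vector $(u,v)$ therefore arises from at most two primes. There are $8j$ integer vectors of norm $j$, so at most $16j$ primes have $\lambda_p=j$. Separating the primes with $\lambda_p>\sqrt P$, we get
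$$\sum_p\frac1{\lambda_p}\le\sum_{1\le j\le\sqrt P}\frac{16j}{j}+\frac P{\sqrt P}\le17\sqrt P .$$
Thus $\sum_{p\sim P}|Z_p|\le P+34H\sqrt P+4H^2/P$. This is at most $39H\sqrt P$, because $P^{1/2}\le H\le P^{3/2}$. ∎

### 2.3. Proof of (1)

We may assume that $\ell<n/2$, since otherwise $E_\ell=0$.

**Case 1: some multiple $m\ell$ of $\ell$ lies in $[2n/5,\,3n/5]$.** The number of free positions in $[0,2m\ell)$ is at least
$$\min(2m\ell,n)-k=m\ell+\min(m\ell,\,n-m\ell)-k\ge m\ell+\varepsilon n\ge(1+\varepsilon)m\ell .$$
Cut $[0,2m\ell)$ into $m$ intervals of length $2\ell$. One of them has at least $(1+\varepsilon)\ell$ free positions, so Lemma 3 gives $E_\ell\le2^{-\varepsilon\ell}$.

This case covers every $\ell\le n/5$, because $[2n/5,3n/5]$ has length $n/5$. It also covers $n/5\le\ell\le3n/10$, with $m=2$, and $2n/5\le\ell<n/2$, with $m=1$. Only one range remains.

**Case 2: $3n/10<\ell<2n/5$.** Put $h=n-2\ell$ and $H=2^h$. Then $\ell/2<h<4\ell/3$ and $2h<n<4\ell$, so Lemma 4 applies. Split the positions into
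$$I=[0,h),\qquad K=[h,n-h),\qquad J=[n-h,n).$$
Both $I\cup K$ and $K\cup J$ are intervals of length $2\ell$. Lemmas 3 and 4 give
$$E_\ell\le P\,2^{-f(I)-f(K)},\qquad E_\ell\le P\,2^{-f(K)-f(J)},\qquad E_\ell\ll H\sqrt P\;2^{-f(I)-f(J)}.$$
Multiply these three bounds. Since $f(I)+f(K)+f(J)=n-k$ and $P^2H=2^n$, we obtain
$$E_\ell^3\ll2^{\,2k-n+\ell/2}. \tag{3}$$
The exponent is less than $(4/5-2\varepsilon)n-n+n/5=-2\varepsilon n$, and hence less than $-3\varepsilon\ell$. This proves (1), and with it Theorem 1. ∎

## 3. Supplement: proof of Theorem 2

Now let $k<(5/12-\varepsilon)n$. By §2.1 it again suffices to prove (1) for $\ell<n/2$.

The argument of Case 1 works whenever some multiple $m\ell$ lies in $[5n/12,7n/12]$. This holds for all $\ell\le n/6$. After also taking $m=3,2,1$, three ranges remain.

**(a) $7n/36<\ell<5n/24$.** Put $h=n-4\ell$ and $H=2^h$, so that $4\ell/5<h<8\ell/7$ and $2h<n<6\ell$. Apply Lemma 4 to $[0,h)$ and $[4\ell,n)$. Apply Lemma 3 to each of
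$$[0,2\ell),\qquad[2\ell,4\ell),\qquad[h,h+2\ell),\qquad[h+2\ell,n).$$
Every position in $[0,n)$ is used exactly twice, so the product of the five bounds is
$$E_\ell^5\ll P^4H\sqrt P\;2^{-2(n-k)}=2^{\,2k-n+\ell/2}\le2^{-2\varepsilon n}\le2^{-5\varepsilon\ell}.$$

**(b) $7n/24<\ell\le n/3$.** Here $h=n-2\ell$ satisfies $\ell\le h<10\ell/7$ and $2h<n<4\ell$. So (3) holds as before. Its exponent is less than $(5/6-2\varepsilon)n-n+n/6=-2\varepsilon n$, which gives (1).

**(c) $n/3<\ell<5n/12$.** Split the positions into $I=[0,\ell)$, $K=[\ell,n-\ell)$ and $J=[n-\ell,n)$. Lemma 4 with $h=\ell$ gives
$$E_\ell\ll P^{3/2}\,2^{-f(I)-f(J)}.$$

If $p\sim P$ and $p^2\mid s$, then $s=p^2t$ with $t$ odd and $1\le t<T:=2^{n-2\ell}$. We use the fact that, for a given $t$, the digits at either end of $s$ leave few choices for $p$. This idea appears in Johnston and Kerr [4, Section 3], who adapt an argument of Cilleruelo, Luca and Shparlinski; compare also [3].

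First fix the digits in $I$. For each $t$, this determines $p^2$ modulo $P$. An odd residue has at most four square roots modulo a power of $2$, so there are at most four choices of $p\sim P$. Hence
$$E_\ell\le4T\,2^{-f(K)-f(J)}.$$

Next fix instead the digits in $J$. This confines $s$ to an interval of length $2^{n-\ell}=PT$. For each $t$, the numbers $p^2t$ with $p\sim P$ are more than $Pt$ apart, so there are at most $1+T/t$ choices of $p$. Summing over $t<T$ gives
$$E_\ell\ll nT\,2^{-f(I)-f(K)}.$$

The product of the three bounds is
$$E_\ell^3\ll nT^2P^{3/2}\,2^{-2(n-k)}=n\,2^{\,2k-5\ell/2}\le n\,2^{-2\varepsilon n}\ll2^{-3\varepsilon\ell},$$
where the last two steps use $\ell>n/3$ and $3\ell<5n/4$ respectively.

Thus (1) holds in all ranges, and Theorem 2 follows. ∎
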